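\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\QInt}{\mathbf{QInt}}
\newcommand{\QLC}{\mathbf{QLC}}
\newcommand{\QLCcd}{\mathbf{QLC.cd}}
\newcommand{\QSIL}{\mathtt{QSIL}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Flat}{\mathit{Flat}}
\newcommand{\Clash}{\mathit{Clash}}
\newcommand{\Rec}{\mathit{Rec}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Superintuitionistic predicate logics with two individual variables:\\
a short proof of undecidability over linear frames}
\author{Claude}
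\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper gives a short proof of M.\,Rybakov's theorem that the two-variable
fragment of $\QLC$, the superintuitionistic predicate logic of linear Kripke
frames, is $\Sigma^0_1$-complete. The proof covers expanding and constant
domains at once and uses only positive formulas with unary predicate letters.
Its idea is to take the truth values of two atoms $X(a)$ and $Y(a)$ as the
coordinates of an individual $a$ in a grid, so that a tiling can be read off at
a single world. Two short supplements show that the same fragment of the logic
of the frame $\omega$ is $\Pi^1_1$-hard, and that three unary letters suffice
for both results.
\end{abstract}

\section{Introduction}

The subject of this paper is the decision problem for the logic $\QLC$, which
extends the intuitionistic predicate logic $\QInt$ by the scheme
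$(\varphi\to\psi)\vee(\psi\to\varphi)$ and is determined by the linear Kripke
frames~\cite[Section~6.7]{GShS}.

With two individual variables, classical predicate logic is
decidable~\cite{Mortimer}, whereas $\QInt$ is not~\cite{KKZ}, even with one
unary predicate letter~\cite{RSh}. These proofs for $\QInt$ depend on branching
frames. The case of $\QLC$ was listed as open by X.\,Caicedo, G.\,Metcalfe,
R.\,Rodr\'{\i}guez, and O.\,Tuyt~\cite{CMRT} and was settled by
M.\,Rybakov~\cite{Rybakov}: the logic is $\Sigma^0_1$-complete with two
variables, one binary letter, and infinitely many unary letters. He extended
this to positive formulas and to constant domains, and showed that the logic of
the frame $\omega$ is both $\Sigma^0_1$-hard and $\Pi^0_1$-hard in the same
language.

The proof in~\cite{Rybakov} follows M.\,Marx and M.\,Reynolds~\cite{MR} in
arranging the cells of $\N\times\N$ in one sequence, by Cantor's enumeration.
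Adjacent cells then lie arbitrarily far apart. Most of the work goes into a
system of moving labels that locates the neighbors of a cell, and into a long
induction showing that the labels move correctly.

We avoid that work by keeping the two coordinates separate. The column of an
individual $a$ is the set of worlds where $X(a)$ is true, and its row is the set
of worlds where $Y(a)$ is true. A step to the right changes only the column, and
a step up changes only the row. It is then easy to see that the steps commute,
which is all that a tiling requires. We recover all the undecidability theorems
of~\cite{Rybakov}, without the binary letter and without a separate argument for
positive formulas.

Several ingredients come from earlier work. Equivalences $P(x)\lra P(y)$ were
used to simulate equivalence relations by M.\,Baaz, A.\,Ciabattoni, and
C.\,Ferm\"uller~\cite{BCF}, in undecidability proofs for monadic G\"odel logics
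without the restriction to two variables. T.\,Schwentick and T.\,Zeume~\cite{SZ}
view structures with two total preorders as sets of points in the plane, and
prove that finite satisfiability of classical two-variable formulas over them is
undecidable. From~\cite{Rybakov} we take the device of pairing a letter $Q$ with
a shifted copy $Q'$, and of keeping the two apart by refuting
$\exists x\,(Q(x)\to Q'(x))$. No result of these papers is needed below. We rely
only on basic facts about Kripke semantics and on the two classical theorems
about tilings stated in Section~\ref{sec:tiling}.

\section{Syntax and semantics}

Formulas are built from predicate letters and individual variables by means of
$\bot$, $\wedge$, $\vee$, $\to$, $\forall$, and~$\exists$; the connective $\lra$
is the usual abbreviation. A formula is \emph{positive} if it is built without
$\bot$, and \emph{monadic} if all its predicate letters are unary.

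A \emph{Kripke frame} is a non-empty partially ordered set $\FF=\tup{W,R}$; we
put $R(w)=\{u\in W: wRu\}$. A \emph{model} over $\FF$ gives each world $w$ a
non-empty domain $D_w$ and interprets the predicate letters on~$D_w$, in such a
way that domains and interpretations can only grow along~$R$. The relation
$w\models\varphi$ is defined for sentences with parameters from~$D_w$. Atoms,
$\bot$, $\wedge$, $\vee$, and $\exists$ are evaluated classically at $w$, and
\[
\begin{array}{lcl}
w\models\varphi\to\psi &\iff&
  u\models\varphi \text{ implies } u\models\psi, \text{ for all } u\in R(w);\\
w\models\forall x\,\varphi(x) &\iff&
  u\models\varphi(a), \text{ for all } u\in R(w) \text{ and } a\in D_u.
\end{array}
\]
Truth is \emph{hereditary}: what is true at $w$ is true throughout $R(w)$. Hence,
if all worlds have the same domain, then $\forall$ is evaluated classically too.

A model \emph{refutes} a formula if the universal closure of the formula fails at
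some world. The logic $\QInt$ consists of the formulas that no model refutes. As
in~\cite{Rybakov}, $\FF\odot\N$ is the frame $\FF$ with the domain $\N$ at every
world. We write $\QSIL^e\FF$, $\QSIL^c\FF$, and $\QSIL(\FF\odot\N)$ for the sets
of formulas not refuted, respectively, in any model over $\FF$, in any model over
$\FF$ whose domains are constant along~$R$, and in any model over $\FF\odot\N$.
Thus,
\begin{equation}\label{eq:incl1}
\QInt\subseteq\QSIL^e\FF\subseteq\QSIL^c\FF\subseteq\QSIL(\FF\odot\N).
\end{equation}

The logic $\QLCcd$ extends $\QLC$ by the constant domain axiom
$\forall x\,(P(x)\vee p)\to\forall x\,P(x)\vee p$. Both logics are given by
finitely many schemes and rules, so they are recursively enumerable. Let
$\GG=\tup{\N,\leqslant}$. By soundness,
\begin{equation}\label{eq:incl2}
\QInt\subseteq\QLC\subseteq\QLCcd\subseteq\QSIL(\GG\odot\N).
\end{equation}

\section{Tiling problem}\label{sec:tiling}

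Let $T=\{t_0,\ldots,t_n\}$ be a set of \emph{tile types}, that is, of unit
squares with colored edges. Write $sHt$ if the right color of $s$ is the left
color of $t$, and $sVt$ if the top color of $s$ is the bottom color of~$t$. By a
\emph{$T$-tiling} we mean a function $f\colon\N\times\N\to T$ such that, for all
$i,j\in\N$,
\[
f(i,j)\,H\,f(i+1,j)\qquad\text{and}\qquad f(i,j)\,V\,f(i,j+1).
\]
It is \emph{recurrent} if $f(0,j)=t_0$ for infinitely many~$j$. Given $T$, the
existence of a $T$-tiling is a $\Pi^0_1$-complete problem~\cite{Berger}, and the
existence of a recurrent $T$-tiling is a $\Sigma^1_1$-complete
problem~\cite{Harel}. The main theorem uses only the first fact.

Both problems are trivial if $T$ is a singleton or one of $H$ and $V$ is empty.
We exclude these instances, so no disjunction below is empty.

\section{Technical preliminaries}

Fix a model and a world $w$. For a unary letter $A$ and $a\in D_w$, put
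\[
A_a=\{u\in R(w): u\models A(a)\}.
\]
By the truth clause for implication, for all unary letters $A,B$ and all
$a,b\in D_w$,
\begin{equation}\label{eq:compare}
\begin{array}{lcl}
w\models A(a)\to B(b) &\iff& A_a\subseteq B_b;\\
w\models A(a)\lra B(b) &\iff& A_a=B_b.
\end{array}
\end{equation}

We shall use four unary letters $X$, $X'$, $Y$, and $Y'$. The reader may think
of $X_a$ and $Y_a$ as the column and the row of~$a$, and of $X'_a$ and $Y'_a$ as
the next column and the next row. In the intended model, later columns and rows
are smaller sets.

\section{Main construction}

Take one more unary letter $P_t$ for each $t\in T$. Define the following
formulas, where $U$ is $X$ or $Y$:
\begin{align*}
\Hor &= \forall x\exists y\,\Big(\big(X'(x)\lra X(y)\big)\wedge
        \big(Y(x)\lra Y(y)\big)\wedge
        \bigvee_{sHt}\big(P_s(x)\wedge P_t(y)\big)\Big);\\
\Ver &= \forall x\exists y\,\Big(\big(X(x)\lra X(y)\big)\wedge
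        \big(Y'(x)\lra Y(y)\big)\wedge
        \bigvee_{sVt}\big(P_s(x)\wedge P_t(y)\big)\Big);\\
\Clash &= \exists x\exists y\,\Big(\big(X(x)\lra X(y)\big)\wedge
        \big(Y(x)\lra Y(y)\big)\wedge
        \bigvee_{s\ne t}\big(P_s(x)\wedge P_t(y)\big)\Big);\\
\Next_U &= \forall x\forall y\,\Big(\big(U(x)\to U(y)\big)\vee
        \big(U(y)\to U'(x)\big)\Big);\\
\Flat_U &= \exists x\,\big(U(x)\to U'(x)\big).
\end{align*}
Informally, $\Hor$ and $\Ver$ supply matching neighbors, and $\Next_U$ says that
a step skips no coordinate. The other formulas describe what must not happen:
two different tile types in one place, or a step that does not advance. Put
\[
\varphi_T ~=~ \Hor\wedge\Ver\wedge\Next_X\wedge\Next_Y
          ~\to~ \Clash\vee\Flat_X\vee\Flat_Y.
\]
This is a positive monadic sentence with two variables, computable from~$T$.

\begin{lemma}\label{lem:model}
Let $\FF=\tup{W,R}$ contain an infinite strictly ascending chain. If there is a
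$T$-tiling, then $\varphi_T$ is refuted in a model over $\FF\odot\N$.
\end{lemma}

\begin{proof}
Let $w_0,w_1,\ldots$ be the chain and $f$ the tiling. Since $\N\times\N$ is
countably infinite, we may use it as the constant domain. For $a=\tup{i,j}$, let
\[
X(a),\quad X'(a),\quad Y(a),\quad Y'(a)
\qquad\text{be true exactly on}\qquad
R(w_i),\quad R(w_{i+1}),\quad R(w_j),\quad R(w_{j+1}),
\]
respectively. Let $P_t(a)$ be true everywhere if $f(i,j)=t$, and nowhere
otherwise. All these sets of worlds are upward closed, so we have a model.

We evaluate the formulas at $w_0$. Quantifiers behave classically, implications
are given by~\eqref{eq:compare}, and $R(w_i)\subseteq R(w_k)$ holds exactly when
$k\leqslant i$. Let $x=\tup{i,j}$. Then $y=\tup{i+1,j}$ is a witness for $\Hor$,
and $y=\tup{i,j+1}$ is a witness for $\Ver$. For $y=\tup{k,l}$, the disjunction in
$\Next_X$ says that $k\leqslant i$ or $i+1\leqslant k$, which is true. The
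implication in $\Flat_X$ says that $i+1\leqslant i$, which is false. The same
applies to $\Next_Y$ and $\Flat_Y$. Finally, the equivalences in $\Clash$ force
$x=y$, and each individual satisfies only one $P_t$, so $\Clash$ is false. Hence,
$w_0\not\models\varphi_T$.
\end{proof}

\begin{lemma}\label{lem:tiling}
If some model refutes $\varphi_T$, then there is a $T$-tiling.
\end{lemma}

\begin{proof}
Fix a world $w$ at which the premise of $\varphi_T$ is true and the conclusion is
false. All formulas are evaluated at $w$, and $a,b$ range over $D_w$.

By $\Hor$, every $a$ satisfies some $P_t$. This $t$ is unique, since otherwise
$\Clash$ would hold with $x=y=a$; denote it by $\tau(a)$. Again because $\Clash$
is false,
\begin{equation}\label{eq:type}
X_a=X_b \text{ and } Y_a=Y_b \quad\Longrightarrow\quad \tau(a)=\tau(b).
\end{equation}
Choosing witnesses for $\Hor$ and $\Ver$, we obtain functions
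$h,v\colon D_w\to D_w$ such that
\begin{equation}\label{eq:steps}
\begin{array}{lll}
X_{ha}=X'_a, &\quad Y_{ha}=Y_a, &\quad \tau(a)\,H\,\tau(ha);\\[2pt]
X_{va}=X_a,  &\quad Y_{va}=Y'_a, &\quad \tau(a)\,V\,\tau(va).
\end{array}
\end{equation}
We claim that
\begin{equation}\label{eq:cong}
X_a=X_b ~\Longrightarrow~ X_{ha}=X_{hb}
\qquad\text{and}\qquad
Y_a=Y_b ~\Longrightarrow~ Y_{va}=Y_{vb}.
\end{equation}
Indeed, let $X_a=X_b$. By $\Next_X$ with $x=a$ and $y=hb$, either
$X_a\subseteq X_{hb}$ or $X_{hb}\subseteq X'_a$. The first inclusion reads
$X_b\subseteq X'_b$, which would make $\Flat_X$ true. So
$X_{hb}\subseteq X'_a=X_{ha}$, and exchanging $a$ and $b$ gives equality. The
second implication follows in the same way from $\Next_Y$ and $\Flat_Y$.

Now fix any $o\in D_w$, and let $i,j\in\N$. By~\eqref{eq:steps}, $v$ preserves
columns and $h$ preserves rows. In particular, $X_{v^jo}=X_o$ and $Y_{h^io}=Y_o$.
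Applying~\eqref{eq:cong} to these equalities $i$ and $j$ times, respectively, and
then using preservation once more, we get
\[
X_{h^iv^jo}=X_{h^io}=X_{v^jh^io}
\qquad\text{and}\qquad
Y_{v^jh^io}=Y_{v^jo}=Y_{h^iv^jo}.
\]
Therefore, by~\eqref{eq:type}, we may define
\begin{equation}\label{eq:f}
f(i,j)~=~\tau(h^iv^jo)~=~\tau(v^jh^io).
\end{equation}
By~\eqref{eq:steps}, the first expression gives $f(i,j)\,H\,f(i+1,j)$, and the
second gives $f(i,j)\,V\,f(i,j+1)$.
\end{proof}

\section{Immediate theorems}

The two lemmas give the lower bound for a whole interval of logics.

\begin{theorem}\label{th:interval}
Let $\FF$ be a Kripke frame with an infinite strictly ascending chain, and let
$\QInt\subseteq L\subseteq\QSIL(\FF\odot\N)$. Then the positive monadic
two-variable fragment of $L$ is $\Sigma^0_1$-hard.
\end{theorem}

\begin{proof}
If there is no $T$-tiling, then $\varphi_T\in\QInt\subseteq L$ by
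Lemma~\ref{lem:tiling}. If there is one, then $\varphi_T\notin L$ by
Lemma~\ref{lem:model}. So $T\mapsto\varphi_T$ reduces the complement of the tiling
problem to the fragment.
\end{proof}

In particular, we obtain the main theorem of~\cite{Rybakov}, in a stronger form.

\begin{theorem}\label{th:main}
The two-variable fragments of $\QLC$ and $\QLCcd$ with one binary and infinitely
many unary predicate letters are $\Sigma^0_1$-complete. This remains true if the
binary letter, or $\bot$, or both are removed from the language.
\end{theorem}

\begin{proof}
All these fragments are recursively enumerable. They are $\Sigma^0_1$-hard
by~\eqref{eq:incl2} and Theorem~\ref{th:interval}.
\end{proof}

Using~\eqref{eq:incl1} instead of~\eqref{eq:incl2}, we get the lower bound for the
logics of particular frames.

\begin{corollary}
If $\FF$ is $\tup{\mathbb{Z},\leqslant}$, $\tup{\mathbb{Q},\leqslant}$,
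$\tup{\mathbb{R},\leqslant}$, or an infinite ordinal, then the positive monadic
two-variable fragments of $\QSIL^e\FF$ and $\QSIL^c\FF$ are $\Sigma^0_1$-hard.
\end{corollary}

\section{High undecidability}

Over the frame $\GG$, one more formula expresses recurrence. Put
\[
\Rec=\forall x\exists y\,\Big(X(y)\wedge P_{t_0}(y)\wedge
     \big(Y(y)\to Y(x)\big)\Big)
\qquad\text{and}\qquad
\psi_T=\Rec\to\varphi_T.
\]

\begin{lemma}\label{lem:model:rec}
If there is a recurrent $T$-tiling, then $\psi_T$ is refuted in a model over
$\GG\odot\N$.
\end{lemma}

\begin{proof}
Build the model of Lemma~\ref{lem:model} from a recurrent tiling $f$, with
$w_i=i$. Then $0\not\models\varphi_T$. Also, $0\models\Rec$: for $x=\tup{i,j}$,
take $y=\tup{0,l}$ with $l\geqslant j$ and $f(0,l)=t_0$.
\end{proof}

\begin{lemma}\label{lem:tiling:rec}
If a model over $\GG$ refutes $\psi_T$, then there is a recurrent $T$-tiling.
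\end{lemma}

\begin{proof}
By heredity, there is a world $w$ at which $\Rec$ and the premise of $\varphi_T$
are true, while the conclusion of $\varphi_T$ is false. Carry out the proof of
Lemma~\ref{lem:tiling} at $w$, choosing $o$ with $w\models X(o)$, as $\Rec$
allows. Put $a_j=v^jo$. Then $X_{a_j}=X_o=R(w)$, and $f(0,j)=\tau(a_j)$
by~\eqref{eq:f}.

The sets $Y_b$ and $Y'_b$, for $b\in D_w$, are upward closed in $\N$, and so are
comparable by inclusion. As $\Flat_Y$ is false, $Y'_b\subsetneq Y_b$. Hence, every
$Y_b$ is non-empty, and $Y_{a_0}\supsetneq Y_{a_1}\supsetneq\cdots$. A strictly
decreasing sequence of upward closed subsets of $\N$ has empty intersection.

Let $k\in\N$. By $\Rec$, there is $b\in D_w$ with $X_b=R(w)$, $\tau(b)=t_0$, and
$Y_b\subseteq Y_{a_k}$. By the previous paragraph, there is a greatest $j$ with
$Y_b\subseteq Y_{a_j}$, and $j\geqslant k$. Since
$Y_b\not\subseteq Y_{a_{j+1}}=Y'_{a_j}$, the formula $\Next_Y$ with $x=a_j$ and
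$y=b$ gives $Y_{a_j}\subseteq Y_b$. So $a_j$ and $b$ have the same row and the same
column, and $f(0,j)=t_0$ by~\eqref{eq:type}. As $k$ was arbitrary, $f$ is
recurrent.
\end{proof}

\begin{theorem}\label{th:omega}
Let $\QSIL^e\GG\subseteq L\subseteq\QSIL(\GG\odot\N)$. Then the positive monadic
two-variable fragment of $L$ is $\Pi^1_1$-hard, and therefore both
$\Sigma^0_1$-hard and $\Pi^0_1$-hard.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:model:rec} and~\ref{lem:tiling:rec}, $\psi_T\in L$ exactly when
there is no recurrent $T$-tiling.
\end{proof}

\section{Fragments with three predicate letters}

Although the results above do not need it, the number of letters can be bounded
by a substitution. For a formula $\alpha(x)$ whose only free variable is $x$, put
\[
\Delta\alpha(x)=\forall y\,\big(X'(y)\vee(X'(y)\to\alpha(x))\big).
\]
This imitates the operator $\forall p\,(p\vee(p\to\alpha))$ of quantified
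propositional G\"odel logic~\cite{BCZ}. Let $Z$ be a new unary letter. Obtain
$\varphi^\ast_T$ and $\psi^\ast_T$ from $\varphi_T$ and $\psi_T$ by the
replacements
\[
X(x)\mapsto\Delta X'(x),\qquad
Y(x)\mapsto\Delta Y'(x),\qquad
P_{t_l}(x)\mapsto\big(\Delta^l Z(x)\lra X'(x)\big),
\]
together with the same replacements with $x$ and $y$ interchanged throughout. The
new sentences are positive, have two variables, and contain only the letters
$X'$, $Y'$, and~$Z$.

\begin{theorem}\label{th:three}
Theorem~\ref{th:interval} for $\FF=\GG$, Theorem~\ref{th:main}, and
Theorem~\ref{th:omega} hold with only three unary predicate letters.
\end{theorem}

\begin{proof}
It suffices to prove the four lemmas for the new sentences, with $\FF=\GG$ in
Lemma~\ref{lem:model}. If a model refutes $\varphi^\ast_T$ or $\psi^\ast_T$,
interpret $X$, $Y$, and $P_t$ by the formulas that replace them. By heredity, this
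gives a model over the same frame, and it refutes $\varphi_T$ or $\psi_T$,
respectively. So Lemmas~\ref{lem:tiling} and~\ref{lem:tiling:rec} carry over.

For the other two lemmas, take the model of Lemma~\ref{lem:model} with $w_i=i$.
Say that a sentence has \emph{threshold}~$m$ if it is true exactly at the worlds
$u\geqslant m$. For $a=\tup{i,j}$ with $f(i,j)=t_k$, give $Z(a)$ the threshold
$i+1+k$.

If $\alpha(a)$ has threshold $m$ and $X'(b)$ has threshold $r$, then
$X'(b)\vee(X'(b)\to\alpha(a))$ fails at $u$ exactly when $u<r<m$. As $b$ varies,
$r$ takes all positive values, so $\Delta\alpha(a)$ has threshold $\max(m-1,0)$.
Hence, $\Delta X'(a)$ and $\Delta Y'(a)$ have the same thresholds as $X(a)$ and
$Y(a)$. Moreover, $\Delta^lZ(a)\lra X'(a)$ is true at $0$ exactly when $l=k$, that
is, when $P_{t_l}(a)$ is. In $\Hor$, $\Ver$, $\Clash$, and $\Rec$, no $P_t$ occurs
inside an implication, so only its interpretation at $0$ affects their truth
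at~$0$. Thus the replacements preserve the truth value at $0$ of each of the named
formulas, and Lemmas~\ref{lem:model} and~\ref{lem:model:rec} carry over.
\end{proof}

\section{Conclusion}

Lemma~\ref{lem:tiling} makes no assumption about the frame or the domains, and
Lemma~\ref{lem:model} needs only an ascending chain. This is why one reduction
serves $\QInt$, $\QLC$, $\QLCcd$, and the logics of particular linear orders, and
why no completeness theorem for $\QLC$ is required.

Rybakov~\cite[Section~9]{Rybakov} asks whether the binary letter and the infinite
supply of unary letters are necessary. Theorems~\ref{th:main} and~\ref{th:three}
show that neither is. We leave aside the monadic fragments with one or two
letters, as well as his question about the logics of Noetherian orders.

\end{document}
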